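# A short proof of the weighted chi-squared limit for empirical likelihood in single-index varying-coefficient models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue and Wang (2012) state that their estimated empirical log-likelihood ratio for the index parameter converges to a weighted sum of chi-squared variables. We prove this for the same statistic by computing first and second moments conditionally on the covariates. The proof uses no empirical process theory, exponential inequality or Lagrange equation. It requires only finite error variance, and it removes a hypothesis of the original theorem that cannot be satisfied.

## 1. The theorem

Let $(Y_i,X_i,Z_i)$, $1\le i\le n$, be i.i.d. observations from
$$Y=g(U)^TZ+\varepsilon,\qquad U=\beta_0^TX,\qquad X\in\mathbb R^p,\ Z\in\mathbb R^q .$$
The error $\varepsilon$ is independent of $(X,Z)$, with mean $0$ and variance $\sigma^2\in(0,\infty)$. We write $|\cdot|$ for Euclidean and Frobenius norms, and $\|\cdot\|_2$ for the norm of $L^2(\mathbb R)$.

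Given a kernel $K$, a bandwidth $b$ and a point $u$, put
$$t_j=\frac{U_j-u}{b},\quad k_j=\frac{K(t_j)}{nb},\quad z_j=\binom{Z_j}{t_jZ_j},\quad S=\sum_jk_jz_jz_j^T,\quad \ell_j=k_jS^{-1}z_j .$$
The local linear intercept $\hat g_b(u)$ and slope $\hat g'_b(u)$ are defined by
$$\binom{\hat g_b(u)}{b\,\hat g_b'(u)}=\sum_j\ell_jY_j ,$$
with any convention when $S$ is singular. For a weight function $w$, let $W=w(U)X$. The statistic of Xue and Wang [1], at $\beta_0$, uses two bandwidths $h,h_1$:
$$\hat\eta_i=\{Y_i-Z_i^T\hat g_h(U_i)\}\,\{Z_i^T\hat g'_{h_1}(U_i)\}\,W_i,$$
$$\hat L=\max\Big\{\prod_i np_i:\ p_i\ge0,\ \sum_ip_i=1,\ \sum_ip_i\hat\eta_i=0\Big\}.$$

Set $V=\{Z^Tg'(U)\}W$, $D(u)=E(ZZ^T\mid U=u)$ and $C(u)=E(VZ^T\mid U=u)$. We assume the following.

- **(H1)** $w$ is bounded and measurable, and vanishes outside a finite union $J$ of nondegenerate compact intervals. $U$ has a density $f$, and the restriction of $\Omega=fD$ to $J$ is continuous and positive definite.
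- **(H2)** $g'$ is bounded on $J$. As $|v-u|\to0$, we have $g(v)-g(u)-g'(u)(v-u)=O(|v-u|^2)$, uniformly for $u\in J$ and $v$ in the support of $U$.
- **(H3)** $E\{(1+|X|^2)(1+|Z|^4)\}<\infty$.
- **(H4)** $nh^4\to0$, $\;nhh_1^3\to\infty$ and $h_1^2/h\to0$.
- **(H5)** $K$ is a symmetric Lipschitz probability density with bounded support.

Let $\Gamma=CD^{-1}$ on $J$ and $\Gamma=0$ elsewhere. Given $U$, the vector $\Gamma(U)Z$ is the least squares projection of $V$ on $Z$. Define
$$\zeta=V-\Gamma(U)Z,\qquad B=E(VV^T),\qquad A=E(\zeta\zeta^T)=B-E\{(CD^{-1}C^T)(U)\}.$$

**Theorem.** *Under (H1)–(H5),*
$$\sum_i|\hat\eta_i-\varepsilon_iV_i|^2=o_P(n),\tag{1}$$
$$\sum_i\hat\eta_i=\sum_i\varepsilon_i\zeta_i+o_P(\sqrt n).\tag{2}$$
*If $B$ is positive definite, then*
$$-2\log\hat L\ \xrightarrow{d}\ \lambda_1\chi^2_{1,1}+\dots+\lambda_p\chi^2_{1,p},\tag{3}$$
*where the $\lambda_r$ are the eigenvalues of $B^{-1}A$ and the $\chi^2_{1,r}$ are independent $\chi_1^2$ variables.*

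### This contains Theorem 1 of [1]

That theorem asserts (3) under conditions (C1)–(C7) of [1]. The shape of the trimming set $\mathcal U_w$ is left implicit there. If it is an interval or a finite union of intervals, take $J=\mathcal U_w$. If it is a general compact set and the conditions are read on a neighbourhood of it, cover it by finitely many compact intervals inside that neighbourhood. Then:

- (C1) and (C6) make $f$ and $D$ Lipschitz on $J$, with $f>0$ and $D$ positive definite. This gives (H1).
- (C2) gives $g$ continuous second derivatives on $J$. Taylor's theorem yields (H2); if $v$ lies just beyond an endpoint, expand about that endpoint.
- (C3) gives sixth moments, so (H3) follows from Hölder's inequality.
- (C4) implies $nh^4\to0$, $nhh_1^3\to\infty$ and $nh_1^5=O(1)$. Hence $h_1^2/h=nh_1^5/(nhh_1^3)\to0$.
- (C5) gives (H5), and (C7) includes positive definiteness of $B$.

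## 2. Previous work and what is new

The original proof [1] is the only one I know for this theorem. Related results cover the single-index model [2], the partially linear single-index model [3, 4], and extensions with varying coefficients [5, 6]. The conditions on the two bandwidths appear, in nearly the same form, in [4], where $X$ is bounded and $E\varepsilon^4<\infty$. The recent Wilks theorems in [7, 8] concern different estimating functions, for which estimating the link has no first-order effect. They assume more than six moments and bounded covariates, respectively.

Hjort, McKeague and Van Keilegom [9] give a general theorem for plug-in empirical likelihood. It assumes a limit law for $n^{-1/2}\sum\hat\eta_i$, which is the main difficulty here.

The contribution of this note is a simpler proof. The replacements are as follows.

| Ingredient of [1] | Replacement |
|---|---|
| Uniform rates for $\hat g$ and $\hat g'$, quoted from another paper | Conditional mean squared errors (Step 2) |
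| Stochastic equicontinuity, from the invariance principle in [10] | The second moment of one quadratic polynomial in the errors (Step 3) |
| Functional derivatives and a uniform expansion of $\hat g$ | Mean-square consistency of the transposed smoother, with no rate (Step 4) |
| Bounding and expanding the Lagrange multiplier | Explicit feasible weights and the AM–GM inequality (Lemma 1) |

The only outside limit theorems used are the law of large numbers, the i.i.d. central limit theorem, and $L^2$ convergence of approximate identities.

The hypotheses are also weaker than in [1]. We need two moments of $\varepsilon$ instead of six. We need no smoothness of $C$, no logarithmic factors in the bandwidth conditions, and no condition at $\beta\ne\beta_0$. We also drop the second half of (C7), which is never satisfied (Section 5).

Several ideas are classical. Moment calculations with smoothing weights are standard in semiparametric regression; see Speckman [11] and also [3]. The weights in Lemma 1 are Owen's Euclidean likelihood weights [12]. Peng and Schick [13, Section 5] prove a bound of the same kind as Lemma 1 through the Lagrange multiplier. Lemma 2 is a weighted form of Parzen's uniform bound [14].

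## 3. Two inequalities

**Lemma 1.** *Let $x_1,\dots,x_n\in\mathbb R^p$, with $R=\sum x_ix_i^T$ invertible. Put*
$$s=\sum_i x_i,\qquad Q=s^TR^{-1}s,\qquad \delta=\max_i|s^TR^{-1}x_i|.$$
*Define $L$ as $\hat L$, with $x_i$ in place of $\hat\eta_i$. If $\delta\le\frac12$, then $|-2\log L-Q|\le2\delta Q$.*

*Proof.* Let $y_i=s^TR^{-1}x_i$. Then $\sum y_i=\sum y_i^2=Q\le n/4$ and $\sum y_ix_i=s$. We use $|\log(1+y)-y+y^2/2|\le|y|^3$ for $|y|\le\frac12$.

The weights $p_i=(1-y_i)/(n-Q)$ are feasible, so
$$\log L\ge\sum\log(1-y_i)-n\log(1-Q/n)\ge\big(-\tfrac32Q-\delta Q\big)+Q .$$
Conversely, any feasible weights satisfy $\sum p_i(1+y_i)=1$. By AM–GM, $\prod np_i(1+y_i)\le1$. Therefore
$$\log L\le-\sum\log(1+y_i)\le-\tfrac12Q+\delta Q.\qquad\square$$

**Lemma 2.** *Let $(U_i,\xi_i)$ be i.i.d. pairs of real variables with $E\xi^2<\infty$, and let $\kappa$ be Lipschitz with bounded support. Then $T(u)=(nb)^{-1}\sum_i\xi_i\,\kappa((U_i-u)/b)$ satisfies*
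$$E\sup_u|T(u)-ET(u)|^2\le\frac{2\|\kappa\|_2\|\kappa'\|_2\,E\xi^2}{nb^2}.$$

*Proof.* Let $\varphi=T-ET$. Integrating the variance of $T(u)$ over $u$ gives $E\|\varphi\|_2^2\le\|\kappa\|_2^2E\xi^2/(nb)$.

By Fubini's theorem, $\varphi(u)=\int_{-\infty}^u\varphi'$, where $\varphi'$ is the same centred sum with $-\kappa'/b$ in place of $\kappa$. So $E\|\varphi'\|_2^2\le\|\kappa'\|_2^2E\xi^2/(nb^3)$.

Finally, $\varphi(u)^2=2\int_{-\infty}^u\varphi\varphi'\le2\|\varphi\|_2\|\varphi'\|_2$ for every $u$. Take expectations and apply Cauchy–Schwarz. $\square$

## 4. Proof of the theorem

Rescaling $K$ and the bandwidths, we may assume that $K$ vanishes outside $[-1,1]$. By (H4), both bandwidths tend to $0$, and
$$nh^2=(nhh_1^3)\frac{h}{h_1^3}\to\infty,\qquad (nh_1^4)^3=\frac{(nhh_1^3)^4}{nh^4}\to\infty .\tag{4}$$
In particular, the bound in Lemma 2 tends to $0$ for both bandwidths.

If $U_i\notin J$, then $\hat\eta_i=V_i=\zeta_i=0$. **In Steps 1–4, the index $i$ therefore runs over observations with $U_i\in J$, while $j$ runs over all observations.** We write $E_*$ for expectation given all the covariates, and $\lesssim$ for inequality up to a nonrandom constant.

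### Step 1. The design

With probability tending to one, the following hold for $b\in\{h,h_1\}$ and some constant $c>0$:
$$S\succeq cI\quad\text{for all }u\in J,\tag{5}$$
$$\sum_{i:\,|U_i-v|\le b}|Z_i|^2\lesssim nb\quad\text{for all }v\in\mathbb R,\tag{6}$$
$$\sum_j(1+|X_j|^2)(1+|Z_j|^4)\lesssim n.\tag{7}$$

For (5), let $S^\circ\preceq S$ be the part of the sum $S$ with $U_j\in J$. Apply Lemma 2 entrywise with $\kappa(t)=t^rK(t)$, $r=0,1,2$. Uniformly in $u$,
$$S^\circ=\int_{\{t:\,u+bt\in J\}}K(t)\begin{pmatrix}1&t\\t&t^2\end{pmatrix}\otimes\Omega(u+bt)\,dt+o_P(1).\tag{8}$$
For $u\in J$ and small $b$, the range of integration contains $[0,1]$ or $[-1,0]$. The density $K$ has mass $\frac12$ on each, so the integral is uniformly positive definite. This proves (5).

For (6), apply Lemma 2 with $\xi=|Z|^2\mathbf 1\{U\in J\}$ and a trapezoid $\kappa\ge\mathbf 1_{[-1,1]}$. The mean $ET$ is bounded because $\operatorname{tr}\Omega$ is bounded on $J$. The law of large numbers gives (7).

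From now on we work on the event (5)–(7), which depends only on the covariates. By Markov's inequality, bounds for $E_*$ on this event give bounds in probability.

### Step 2. Mean squared errors

Fix $u\in J$. By (5),
$$|\ell_j|\lesssim\frac{|Z_j|}{nb},\qquad \sum_j|\ell_j|^2\le(\max_jk_j)\operatorname{tr}S^{-1}\lesssim\frac1{nb}.\tag{9}$$

Let $\theta=(g(u)^T,b\,g'(u)^T)^T$. By (H2), $Y_j=z_j^T\theta+r_j+\varepsilon_j$, where $|r_j|\lesssim b^2|Z_j|$ whenever $k_j\neq0$. Since $\sum\ell_jz_j^T=I$,
$$\sum_j\ell_jY_j-\theta=\alpha+\sum_j\ell_j\varepsilon_j,\qquad \alpha=\sum_j\ell_jr_j .$$
The numbers $z_j^T\alpha$ are the weighted least squares fit to the $r_j$. A projection does not increase the norm, so
$$c|\alpha|^2\le\sum_jk_j(z_j^T\alpha)^2\le\sum_jk_jr_j^2\lesssim b^4N_b(u),\qquad N_b(u):=\sum_jk_j|Z_j|^2 .\tag{10}$$
We have two bounds for $N_b$:
$$N_b(u)\lesssim\frac1b,\qquad\sum_i|Z_i|^2N_b(U_i)\lesssim n.\tag{11}$$
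The first follows from (7). For the second, sum over $i$ first using (6), then over $j$ using (7).

Define the errors
$$e_i=Z_i^T\{\hat g_h(U_i)-g(U_i)\},\qquad d_i=Z_i^T\{\hat g'_{h_1}(U_i)-g'(U_i)\}.$$
By (9) and (10),
$$E_*e_i^2\lesssim|Z_i|^2\Big\{\frac1{nh}+h^4N_h(U_i)\Big\},\qquad E_*d_i^2\lesssim|Z_i|^2\Big\{\frac1{nh_1^3}+h_1^2N_{h_1}(U_i)\Big\}.$$
In each case the second term bounds the squared bias. Condition (H4) says that $h^3=o(1/(nh))$ and that $1/(nh_1^3)+h_1^2=o(h)$. So (11) gives
$$E_*e_i^2\lesssim\frac{|Z_i|^2}{nh},\qquad\sum_i(E_*e_i)^2\lesssim nh^4=o(1),\tag{12}$$
$$E_*d_i^2\le o(1)\,|Z_i|^2,\qquad\sum_iE_*d_i^2=o(nh),\tag{13}$$
where $o(1)$ is uniform in $i$.

### Step 3. The slope error is negligible

Write $d_i=E_*d_i+\sum_jm_{ij}\varepsilon_j$, where the $m_{ij}$ depend only on the covariates. By (9), $|m_{ii}|\lesssim|Z_i|^2/(nh_1^2)$. Expand
$$\hat\eta_i=(\varepsilon_i-e_i)(V_i+d_iW_i)=\varepsilon_iV_i-e_iV_i+\tau_i+\rho_i,\tag{14}$$
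where
$$\tau_i=\varepsilon_i(d_i-m_{ii}\varepsilon_i)W_i,\qquad\rho_i=(m_{ii}\varepsilon_i^2-e_id_i)W_i .$$

By Cauchy–Schwarz, (7), (12), (13) and (4),
$$\begin{aligned}E_*\sum_i|\rho_i|&\lesssim h_1^{-2}+\Big(\sum_i|W_i|^2E_*e_i^2\Big)^{1/2}\Big(\sum_iE_*d_i^2\Big)^{1/2}\\&\lesssim h_1^{-2}+h^{-1/2}\,o(\sqrt{nh})=o(\sqrt n).\end{aligned}\tag{15}$$

The factor $d_i-m_{ii}\varepsilon_i$ does not involve $\varepsilon_i$. Hence, by (13) and (7),
$$\sum_iE_*|\tau_i|^2=\sigma^2\sum_i|W_i|^2\Big\{(E_*d_i)^2+\sigma^2\sum_{j\ne i}m_{ij}^2\Big\}\le\sigma^2\sum_i|W_i|^2E_*d_i^2=o(n).\tag{16}$$
For $i\neq i'$, the only term of $\tau_i^T\tau_{i'}$ that can have nonzero conditional mean is the one in $\varepsilon_i^2\varepsilon_{i'}^2$. Thus
$$E_*\tau_i^T\tau_{i'}=\sigma^4m_{ii'}m_{i'i}W_i^TW_{i'}\le\tfrac12\sigma^4\big(m_{ii'}^2|W_i|^2+m_{i'i}^2|W_{i'}|^2\big).$$
Summing and comparing with (16),
$$E_*\Big|\sum_i\tau_i\Big|^2\le2\sum_iE_*|\tau_i|^2=o(n).\tag{17}$$

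By (12) and (7), $E_*\sum|e_iV_i|^2\lesssim1/h=o(n)$. Also $\sum|\rho_i|^2\le(\sum|\rho_i|)^2$. So (14)–(16) prove (1).

By (14), (15) and (17), assertion (2) reduces to
$$\sum_ie_iV_i=\sum_j\varepsilon_j\Gamma(U_j)Z_j+o_P(\sqrt n).\tag{18}$$

### Step 4. The transposed smoother

Let $a_{ij}\in\mathbb R^q$ be the upper half of $\ell_j$, computed at $u=U_i$ and $b=h$. Then
$$\sum_ie_iV_i=\sum_iV_i\,E_*e_i+\sum_j\varepsilon_jP_j,\qquad P_j=\sum_iV_iZ_i^Ta_{ij}.$$
The first sum on the right is $o(\sqrt n)$, by Cauchy–Schwarz, (7) and (12). The $P_j$ depend only on the covariates. Taking the conditional variance, (18) will therefore follow from
$$\sum_j|P_j-\Gamma(U_j)Z_j|^2=o_P(n).\tag{19}$$

*First, replace $S$ by its limit.* Let $J_h=\{u:[u-h,u+h]\subset J\}$, and let $\bar S=\operatorname{diag}(\Omega(u),\mu\,\Omega(u))$ with $\mu=\int t^2K(t)\,dt$. For $u\in J_h$ we have $S=S^\circ$. So (8) and the uniform continuity of $\Omega$ on $J$ give
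$$\Delta:=\sup_{u\in J_h}|I-\bar S^{-1}S|=o_P(1).$$

For $U_i\in J_h$, let $\bar a_{ij}=k_j\Omega(U_i)^{-1}Z_j$, which is the upper half of $\bar S^{-1}S\ell_j$ at $u=U_i$. For other $i$, let $\bar a_{ij}=0$. By (9),
$$nh\sum_j|a_{ij}-\bar a_{ij}|^2\lesssim\Delta^2+\mathbf 1\{U_i\notin J_h\}.$$
Put $\bar P_j=\sum_iV_iZ_i^T\bar a_{ij}$. Both $a_{ij}$ and $\bar a_{ij}$ vanish when $|U_i-U_j|>h$. Cauchy–Schwarz and (6) therefore give
$$\begin{aligned}\sum_j|P_j-\bar P_j|^2&\lesssim nh\sum_j\sum_i|V_i|^2|a_{ij}-\bar a_{ij}|^2\\&\lesssim\sum_i|V_i|^2\big(\Delta^2+\mathbf 1\{U_i\notin J_h\}\big)=o_P(n).\end{aligned}\tag{20}$$
The last step uses $E[|V|^2\mathbf 1\{U\in J\setminus J_h\}]\to0$, which holds because $J\setminus J_h$ shrinks to a finite set.

*Second, recognise a kernel average.* By the symmetry of $K$, we have $\bar P_j=T(U_j)Z_j$, where
$$T(v)=\frac1{nh}\sum_{i:\,U_i\in J_h}V_iZ_i^T\Omega(U_i)^{-1}K\Big(\frac{U_i-v}h\Big).$$
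Since $fC\Omega^{-1}=\Gamma$ on $J$, the mean of $T$ is the convolution $\Gamma_h=K_h*(\Gamma\mathbf 1_{J_h})$, where $K_h=h^{-1}K(\cdot/h)$. By (H3), $E(|V|^2|Z|^2)<\infty$. Lemma 2 then gives $\sup_v|T(v)-\Gamma_h(v)|=o_P(1)$, and so
$$\sum_j|\bar P_j-\Gamma_h(U_j)Z_j|^2=o_P(n).\tag{21}$$

For any matrix function $M$ vanishing outside $J$, the quantity $E|M(U)Z|^2=\int\operatorname{tr}(M\Omega M^T)$ lies between two fixed positive multiples of $\|M\|_2^2$. As $\Gamma(U)Z$ is a projection of $V$, we have $E|\Gamma(U)Z|^2\le E|V|^2$, so $\Gamma\in L^2(\mathbb R)$. Hence
$$\|\Gamma_h-\Gamma\|_2\le\|\Gamma\mathbf 1_{J\setminus J_h}\|_2+\|K_h*\Gamma-\Gamma\|_2\to0 .$$
The function $\Gamma_h-\Gamma$ vanishes outside $J$, so
$$E\sum_j|\Gamma_h(U_j)Z_j-\Gamma(U_j)Z_j|^2=o(n).\tag{22}$$
Together, (20)–(22) prove (19), and therefore (2).

### Step 5. The likelihood ratio

Apply Lemma 1 to $x_i=\hat\eta_i/\sqrt n$, $1\le i\le n$. By (2) and the central limit theorem, $s\xrightarrow{d}\sigma A^{1/2}G$, where $G\sim N(0,I_p)$.

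The vectors $\varepsilon_iV_i$ are i.i.d. with finite second moment. Hence $n^{-1}\sum\varepsilon_i^2V_iV_i^T\xrightarrow{P}\sigma^2B$ and $\max|\varepsilon_iV_i|=o_P(\sqrt n)$. By (1) and Cauchy–Schwarz, it follows that $R\xrightarrow{P}\sigma^2B$ and $\max|x_i|=o_P(1)$.

Thus $Q=O_P(1)$ and $\delta=o_P(1)$, and Lemma 1 gives
$$-2\log\hat L=Q+o_P(1)\xrightarrow{d}G^TA^{1/2}B^{-1}A^{1/2}G .$$
The symmetric matrix $A^{1/2}B^{-1}A^{1/2}$ has the same eigenvalues as $B^{-1}A$. Diagonalising it orthogonally proves (3). $\blacksquare$

## 5. Remarks on the original paper

These remarks are not used in the proof.

**Condition (C7).** Besides $B$, this condition requires
$$B_*=B-E\{C(U)g'(U)E(X^T\mid U)\}$$
to be positive definite. In [1], $w$ is an indicator, so $Vw(U)=V$. Then
$$B\beta_0=E\{VZ^Tg'(U)U\}=E\{C(U)g'(U)U\},$$
which gives $B_*\beta_0=0$. So (C7) as printed never holds. Our theorem assumes nothing about $B_*$. Similarly, $\beta_0^TV=Uw(U)g'(U)^TZ$ equals its own projection on $Z$. Hence $A\beta_0=0$, and at least one weight in (3) is zero. The proof above never inverts $A$.

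**The equicontinuity step.** Equation (A.4) of [1] takes a supremum over all perturbations $\phi$ of $g$ with $\sup|\phi|\le\delta_n$ and $\sup|\phi'|\le\delta_n$. That class is too large. Take $Z=1$, and choose $\phi$ with $\sup|\phi|$ arbitrarily small, $\phi(U_i)=0$ and $\phi'(U_i)=\delta_n\operatorname{sign}(\varepsilon_iW_{i1})$. This shows that the supremum is at least $\delta_n n^{-1}\sum|\varepsilon_iW_{i1}|$. It is therefore not $o_P(n^{-1/2})$ when $\delta_n$ is a nonparametric rate. Step 3 avoids the problem by using the linearity of the fitted slope in the errors.

**Scope.** We have proved the likelihood ratio theorem, Theorem 1 of [1]. We make no claim about the maximum empirical likelihood estimator in Theorem 2 of [1], which needs a different statement. Its covariance formula inverts the singular matrix $B_*$. Moreover, a global maximiser need not be consistent. For example, let $X$ be uniform on $[1,2]\times[-\frac12,\frac12]$, with $Z=1$, $g(u)=u$, normal errors, $\beta_0=(1,0)^T$ and $\mathcal U_w=[\frac54,\frac74]$. The model satisfies the conditions of [1] other than the one on $B_*$. At $\beta=(0,1)^T$, however, every weight $w(\beta^TX_i)$ vanishes. The likelihood ratio there takes its largest possible value, $1$, for every $n$.

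## References

1. L. Xue and Q. Wang. Empirical likelihood for single-index varying-coefficient models. *Bernoulli* 18 (2012), 836–856.
2. L. Xue and L. Zhu. Empirical likelihood for single-index models. *J. Multivariate Anal.* 97 (2006), 1295–1312.
3. L. Zhu and L. Xue. Empirical likelihood confidence regions in a partially linear single-index model. *J. R. Stat. Soc. B* 68 (2006), 549–570.
4. J.-L. Wang, L. Xue, L. Zhu and Y. S. Chong. Estimation for a partial-linear single-index model. *Ann. Statist.* 38 (2010), 246–274.
5. X. Xiang and W. Liu. Empirical likelihood confidence regions of the parameters in a partially single-index varying-coefficient model. *Open Math.* 17 (2019), 728–741.
6. L. Xue. Two-stage estimation and bias-corrected empirical likelihood in a partially linear single-index varying-coefficient model. *J. R. Stat. Soc. B* 85 (2023), 1299–1325.
7. M. Du Roy de Chaumaray, M. Marbac and V. Patilea. Wilks' theorem for semiparametric regressions with weakly dependent data. arXiv:2006.06350.
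8. T. Zhang, Y. Wang, Y. Lu and M. Ran. Block empirical likelihood inference for longitudinal generalized partially linear single-index models. arXiv:2602.14981.
9. N. L. Hjort, I. W. McKeague and I. Van Keilegom. Extending the scope of empirical likelihood. *Ann. Statist.* 37 (2009), 1079–1111.
10. P. Doukhan, P. Massart and E. Rio. Invariance principles for absolutely regular empirical processes. *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995), 393–427.
11. P. Speckman. Kernel smoothing in partial linear models. *J. R. Stat. Soc. B* 50 (1988), 413–436.
12. A. B. Owen. *Empirical Likelihood.* Chapman & Hall/CRC, 2001.
13. H. Peng and A. Schick. Empirical likelihood approach to goodness of fit testing. *Bernoulli* 19 (2013), 954–981.
14. E. Parzen. On estimation of a probability density function and mode. *Ann. Math. Statist.* 33 (1962), 1065–1076.
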